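# The sketching exponent of the q→p norms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krishnan, Mohanty and Woodruff asked how many linear measurements are needed to approximate the $q\to p$ norm of an $n\times n$ matrix within a constant factor. In most ranges of $(p,q)$ their bounds left a gap between roughly $n$ and $n^2$. We find an explicit exponent $\theta(p,q)$ such that every constant-factor sketch needs $\Omega(n^\theta)$ measurements, while for every $\delta>0$ some constant factor is achievable with $O(n^{\theta+\delta})$. For the $2\to p$ norm with $p\ge2$, the exponent is $\max\{1,4/p\}$. The loss $n^\delta$ cannot be removed in general: for $p>4$, the optimal distortion of a $2\to p$ sketch of dimension $n\,\mathrm{polylog}\,n$ is $\Theta((\log\log n)^{1/p})$.

## 1. Introduction

Write $r^*$ for the conjugate exponent of $r$, and put $s=q^*$ throughout. For a real matrix $A$,
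$$\|A\|=\|A\|_{q\to p}=\max\{y^TAx:\ \|y\|_{p^*}\le1,\ \|x\|_q\le 1\}.$$
Transposition exchanges the roles of $p$ and $s$.

A *sketch of dimension $k$ and distortion $D$* is a random linear map $L$ from matrices to $\mathbb R^k$, together with a decoder. Given $L(A)$ and the random choices, the decoder must output a number in $[\|A\|,D\|A\|]$ with probability at least $5/6$, for each fixed $A$. Decoding time is not counted.

Up to rescaling, this is the $(k,\sqrt D)$-sketching family of [KMW]. Their definition does not pass the random choices to the decoder, but this costs at most two measurements: $\langle G,A\rangle$ and $\omega\langle G,A\rangle$, where $G$ is Gaussian and $\omega\in\mathbb R$ encodes the choices.

### Previous results

Krishnan, Mohanty and Woodruff [KMW] settled the cases $q=1$ and $p=\infty$ up to logarithms. They also proved $k=\Theta(n^2)$ for $p\le2\le q$, using the spectral-norm lower bound of Regev and of Li and Woodruff [LW].

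In all other cases their upper bound for unrestricted matrices is the trivial $n^2$, and their lower bound is $\Omega(n)$ or $\Omega(n/\log n)$. For the $2\to p$ norm of rank-$r$ matrices, they proved the bounds $O(n^{1-2/p}r^2\log n)$ and $\Omega(\min\{n,n^{1-2/p}r\})$. I know of no later improvement. The recent results on sketching Schatten norms [Y] and on the time needed to approximate $2\to p$ norms [HT] concern different problems.

Put
$$a=\max\{2,\min\{p,s\}\},\qquad b=\max\{2,p,s\}.$$
Two better lower bounds follow routinely from known methods, and I count them as known. Dvoretzky's theorem and [LW] give $\Omega(n^{4/b})$. The planted-entry argument of [KMW] gives $\Omega(n^{2-2/a})$.

### New results

Constants $c,C$ may depend on the fixed exponents $p,q$, and $n$ is sufficiently large. Define
$$\boxed{\ \theta(p,q)=2-\frac2a+\frac{(6-a-b)_+}{b}\ }$$

**Theorem 1.** Let $1\le p<\infty$ and $1<q\le\infty$, and consider the $q\to p$ norm of $n\times n$ matrices.

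1. Every sketch of distortion $D$ has dimension at least $cn^\theta/D^4$.
2. For every $\delta>0$ there is a sketch of dimension $O(n^{\theta+\delta})$ whose distortion depends only on $p,q,\delta$.

| Range ($q>1$, $p<\infty$) | Lower and upper bounds in [KMW] | Exponent $\theta$ |
|---|---|---|
| $q\ge2$, $p>2$ | $n$ and $n^2$ | $\max\{1,4/p\}$ |
| $q<2$, $p\le2$ | $n$ and $n^2$ | $\max\{1,4/q^*\}$ |
| $q<2<p$ | $n/\log n$ and $n^2$ | $2-2/a+(6-a-b)_+/b$ |

In all three ranges $\theta<2$, so the upper bound is a polynomial improvement in each. When $2<a<b$ and $a+b<6$, the lower bound also beats both routine bounds polynomially, since then $\theta-4/b=(a-2)(1/a-1/b)>0$.

For $q\le2\le p$ we prove a more precise statement.

**Theorem 2.** Let $2\le p,s<\infty$ and consider $n_1\times n_2$ matrices with $n_1,n_2\le n$. Put
$$d=\min\{n_1^{2/p},n_2^{2/s}\},\qquad F=n_1^{1-2/p}n_2^{1-2/s}d,\qquad k_*=F\,d^{\,(3-(p+s)/2)_+}.$$

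1. Every sketch of distortion $D$ has dimension at least $ck_*/D^4$.
2. For every power of four $K\in[\ln^4n,n]$, there is a sketch of dimension at most $K^{26}k_*$ and distortion $C(\ln n/\ln K)^{1/p+1/s}$.

In particular, dimension $k_*\,\mathrm{polylog}\,n$ suffices for distortion $O(\log n)$. The next theorem shows that the $\delta$ in Theorem 1 is necessary.

**Theorem 3.** Let $2<p<\infty$ and $2\le\rho\le n$. Every sketch of dimension at most $\rho n$ for the $2\to p$ norm of $n\times n$ matrices has distortion at least
$$c\Big(1+\ln\frac{\ln n}{\ln\rho}\Big)^{1/p}.$$
If $p>4$ and $\rho\ge\ln^{40}n$, this distortion is attained up to a constant factor.

Thus for $q=2$ and $p\ge4$, where $\theta=1$, each fixed distortion $D$ requires dimension $n^{1+\exp(-CD^p)}$.

**Corollary 4.** For the $2\to p$ norm, $2\le p<\infty$, of $n\times n$ matrices of rank at most $r$, both parts of Theorem 2 hold up to constant factors with
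$$k_*=n^{1-2/p}\min\{r,n^{2/p}\}^{\max\{1,\,3-p/2\}}.$$

I do not determine the sharp dependence on $D$ outside Theorem 3, or the dependence on rank for general $(p,q)$.

**Sources of ideas.** Subsampling by scale comes from Indyk and Woodruff [IW]. Estimating cut-type norms from random submatrices comes from [AFKK] and [RV]. Lemma 8 uses Zhang's perceptron covering argument [Z]. Lemma 10 is the exhaustion argument behind Nikishin's factorization theorem. Lemma 12 adapts the second-moment calculation of [LW]. All three lemmas are proved here.

## 2. Tools

Put $\Lambda=\ln n$. Let $z^*(i)$ be the $i$-th largest absolute coordinate of $z$, and zero if $i$ exceeds the dimension. A *sample at rate $\pi$* keeps each index independently with probability $\pi$. We write $z_T$ for $z$ with the coordinates outside $T$ set to zero.

Besides standard probability inequalities, we use five known facts.

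* **(F1)** For $1\le p<\infty$, the space $\ell_2^d$ embeds linearly with distortion 2 into $\ell_p^m$, where $m\le Cd^{\max\{1,p/2\}}$ [FLM]. For $1<p<2$, the space $\ell_p^d$ embeds linearly with distortion 2 into $\ell_1^m$, where $m\le Cd$ [JS].
* **(F2)** For $2\le p,s<\infty$, a $u\times v$ standard Gaussian matrix has expected $q\to p$ norm at most $C(u^{1/p}+v^{1/s})$. This is Chevet's inequality; see [LT].
* **(F3)** Let $G$ have $k$ rows and independent $N(0,1/k)$ entries. For fixed $z,w$ and $0<\varepsilon\le1$,
$$\Pr\big[|\langle Gz,Gw\rangle-\langle z,w\rangle|>\varepsilon\|z\|_2\|w\|_2\big]\le4e^{-c\varepsilon^2k}.$$
* **(F4)** From $O(h\Lambda)$ linear measurements of $z\in\mathbb R^n$, CountSketch [CCF] finds $\hat z$ such that, with probability at least $1-n^{-4}$, $\|\hat z-z\|_\infty^2\le h^{-1}\sum_{i>h}z^*(i)^2$. For $1\le q\le2$ this implies $\|\hat z-z\|_\infty\le h^{-1/q}\|z\|_q$.
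* **(F5)** For $2\le r<\infty$, the function $\Phi=\frac12\|\cdot\|_r^2$ satisfies $\Phi(z+w)\le\Phi(z)+\langle\nabla\Phi(z),w\rangle+\frac{r-1}2\|w\|_r^2$; see [BCL].

### Test vectors of one scale

For $1<q\le2$, $K\ge2$ and a positive integer $t$, define
$$X(t)=\{x:\ |\operatorname{supp}x|\le t,\ \|x\|_\infty\le K,\ \|x\|_q^q\le t\},\qquad N_t(z)=\frac1t\max_{x\in X(t)}\langle x,z\rangle.$$
Every $x\in X(t)$ has $\|x\|_1\le t$ and $\|x\|_2\le K\sqrt t$. The function $N_t$ is a norm, invariant under permutations and sign changes, and $N_t(z)\le\|z\|_\infty$.

**Lemma 5.** Let $1=r_0<\dots<r_J$ be powers of two with $r_J>n$. Put $v_\ell=2r_\ell$, and let $K_\ell\ge Jr_\ell/r_{\ell-1}$. Every vector $x$ of dimension at most $n$ with $\|x\|_q\le1$ can be written as
$$x=\sum_{\ell=1}^J\lambda_\ell v_\ell^{-1/q}x_\ell,\qquad \lambda_\ell\ge0,\qquad\sum_\ell\lambda_\ell\le4J^{1/s},$$
where $x_\ell\in X(v_\ell/2)$ with parameter $K_\ell$. Moreover, $x_\ell=0$ if $r_{\ell-1}$ exceeds the dimension of $x$.

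*Proof.* Let $x^{(\ell)}$ consist of the coordinates whose ranks, by magnitude, lie in $[r_{\ell-1},r_\ell)$. Then $\|x^{(\ell)}\|_\infty\le r_{\ell-1}^{-1/q}$. Put
$$c_\ell=(\|x^{(\ell)}\|_q^q+1/J)^{1/q},\qquad x_\ell=r_\ell^{1/q}x^{(\ell)}/c_\ell,\qquad\lambda_\ell=2^{1/q}c_\ell.$$
Then $\|x_\ell\|_q^q\le r_\ell$ and $\|x_\ell\|_\infty\le(Jr_\ell/r_{\ell-1})^{1/q}\le K_\ell$. Since $\sum c_\ell^q\le2$, Hölder's inequality bounds $\sum\lambda_\ell$. ∎

For a power of four $K\in[\Lambda^4,n]$, the *standard scales* are given by $r_\ell=K^{\ell/2}$ and $J=\lfloor2\ln n/\ln K\rfloor+1$. Here $3\le J\le\Lambda$, and we may take every $K_\ell=K$. We use only those $\ell$ for which $r_{\ell-1}$ is at most the dimension. Thus $v_\ell$ is at most $K$ times the dimension.

### Sampling

In the next three lemmas, $t\le v$ are powers of two and $T$ is a sample at rate $t/v$.

**Lemma 6.** (a) If $x\in X(v/2)$, and $t=v$ or $t\ge K^8$, then $x_T\in X(t)$ with probability $1-O(K^{-6})$.

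(b) If $x\in X(v)$ and the columns of $B$ have Euclidean norm at most $\mu$, then
$$\mathbb E\|Bx_T/t-Bx/v\|_2^2\le K^2\mu^2/t.$$

*Proof.* In (a), both $|\operatorname{supp}x_T|$ and $\|x_T\|_q^q$ have mean at most $t/2$ and variance at most $K^2t$. Apply Chebyshev's inequality. In (b), independence bounds the expectation by $\mu^2\|x\|_2^2/(tv)$. ∎

**Lemma 7.** Put $h=v/t$.

(a) For fixed $z$ and $i\ge1$, we have $\Pr[z_T^*(i)>z^*(\lceil ih/8\rceil)]\le e^{-i}$.

(b) If $w^*(i)\le z^*(\lceil ih/8\rceil)+\varepsilon_i$ for all $i\le t$, where $\varepsilon_i\ge0$, then
$$N_t(w)\le8N_v(z)+\frac Kt\sum_{i\le t}\varepsilon_i.$$

*Proof.* The event in (a) requires $T$ to contain $i$ members of a fixed set of size at most $ih/8$. Its probability is at most $(eh/8)^ih^{-i}\le e^{-i}$.

For (b), let $x\in X(t)$ be nonnegative and nonincreasing. Write $x(\xi)=x_{\lceil\xi\rceil}$ and $z(\xi)=z^*(\lceil\xi\rceil)$. By monotonicity,
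$$\sum_{i\le t}x_i\,z(ih/8)\le\int_0^tx(\xi/8)z(\xi h/8)\,d\xi\le\frac8h\int_0^vx(\zeta/h)z(\zeta)\,d\zeta\le8tN_v(z).$$
The last step holds because repeating each coordinate of $x$ exactly $h$ times gives a member of $X(v)$. The errors contribute at most $K\sum_i\varepsilon_i$. ∎

**Lemma 8.** Fix $2\le r<\infty$. Let $B$ have at most $n$ columns, each of $\ell_r$ norm at most $\mu$. With probability at least $1-1/n$, simultaneously for all $y$,
$$N_t((B^Ty)_T)\le8N_v(B^Ty)+C_rK\mu\|y\|_{r^*}\sqrt{\Lambda/t}.$$

*Proof.* Normalize $\mu=1$, and let $\mathcal Z=\{B^Ty:\|y\|_{r^*}\le1\}$. We first show that $\mathcal Z$ has an $\ell_\infty$ cover of radius $\lambda$ and size at most $(2n+1)^{(r-1)/\lambda^2}$.

Given $y$, start from $\vartheta=0$, and let $\Phi$ be as in (F5). While some column or negated column $f$ has $\langle y-\nabla\Phi(\vartheta),f\rangle>\lambda$, add $\lambda f/(r-1)$ to $\vartheta$. By (F5), each step decreases $\Phi(\vartheta)-\langle y,\vartheta\rangle$ by at least $\lambda^2/(2(r-1))$. This quantity starts at zero and is always at least $-1/2$. So the process stops within $(r-1)/\lambda^2$ steps.

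At termination, $B^T\nabla\Phi(\vartheta)$ is within $\lambda$ of $B^Ty$, and it is determined by the sequence of signed columns used. This gives the cover.

For each integer $i\ge8\Lambda$, take the cover of radius $\lambda_i=\sqrt{2(r-1)\ln(2n+1)/i}$. It has at most $e^{i/2}$ points. Apply Lemma 7(a), with this $i$, to each point. The total failure probability is at most $\sum_{i\ge8\Lambda}e^{-i/2}\le1/n$. Outside the failure event, every $z\in\mathcal Z$ satisfies
$$z_T^*(i)\le z^*(\lceil ih/8\rceil)+C_r\sqrt{\Lambda/i}$$
for all $i\ge8\Lambda$. For smaller $i$, the same inequality follows from $\|z\|_\infty\le1$. Now apply Lemma 7(b). ∎

## 3. The upper bound in Theorem 2

The estimator will be homogeneous, so assume $\|A\|=1$. Every column has $\ell_p$ norm at most 1 and every row has $\ell_s$ norm at most 1. Therefore
$$\|A\|_F^2\le\min\{n_2n_1^{1-2/p},\ n_1n_2^{1-2/s}\}=F.$$

Let $Y(\cdot)$ and $N'$ be the analogues of $X(\cdot)$ and $N$ with $p^*$ in place of $q$. For a standard row scale $u$ and column scale $v$, put $\gamma=u^{-1/p}v^{-1/s}$. Then
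$$y^TAx\le uv\gamma\qquad\text{for all }y\in Y(u),\ x\in X(v).\tag{1}$$
Apply Lemma 5 to both vectors attaining the norm. This gives a pair of scales and vectors $y\in Y(u/2)$, $x\in X(v/2)$ with
$$y^TAx\ge\kappa uv\gamma,\qquad\kappa=\frac1{16J^{1/p+1/s}}\ge\frac1{16\Lambda}.\tag{2}$$

We build one sketch for each pair $(u,v)$. Assume $v^{2/s}\le u^{2/p}$; for the other pairs, use the transposed construction. Let $\tau$ be the least power of two that is at least $v^{2/s}$, and set
$$t=\min\{v,K^8\tau\},\qquad m=\min\{u,K^{16}\tau\},\qquad g=\begin{cases}K^9\tau&\text{if }m<u,\\0&\text{if }m=u.\end{cases}$$
Independently sample columns $T$ at rate $t/v$ and rows $R$ at rate $m/u$. Let $M=A_{R,T}$, and define the trimmed statistic
$$\Gamma(M)=\max_{x\in X(t)}\ \min_{|E|\le g}\ N'_m\big((Mx/t)_{R\setminus E}\big).$$
Each of the following three claims holds with probability $1-O(1/K)$.

**Claim A.** $\Gamma(M)\le73\gamma$.

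If $t<v$, apply Lemma 8 with $r=p$ to the vectors $y/u$ with $y\in Y(u)$. These have $\ell_{p^*}$ norm at most $u^{-1/p}$. By (1),
$$N_t((A^Ty/u)_T)\le8\gamma+CKu^{-1/p}\sqrt{\Lambda/t}\le9\gamma.$$
If $t=v$, the bound $9\gamma$ is immediate. Equivalently, $N'_u(z)\le9\gamma$ for every $z$ in
$$\mathcal Z=\{Ax/t:\ x\in X(t),\ \operatorname{supp}x\subseteq T\}.$$
This proves the claim if $m=u$.

Otherwise, fix $T$. The entries of $A$ are bounded by 1. Choosing a support and discretizing $x$ therefore gives an $\ell_\infty$ net of radius $\gamma$ inside $\mathcal Z$, of size at most $(n+1)^t(3K/\gamma)^t\le e^{Ct\Lambda}$.

Apply Lemma 7(a) to the row sample, for every net point and every $i>g$. Since $g\ge Kt$, the total failure probability is at most $e^{Ct\Lambda-Kt}\le 1/K$. For a net point $z$, delete the $g$ largest coordinates of $z_R$. By Lemma 7(b), the remainder has $N'_m$ norm at most $72\gamma$. Passing from the net to $\mathcal Z$ adds at most $\gamma$.

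**Claim B.** For the pair of scales in (2), $\Gamma(M)\ge\kappa\gamma/2$.

By Lemma 6(a), we may assume $x_T\in X(t)$ and $y_R\in Y(m)$. Put
$$S=\operatorname{supp}y,\qquad z=(Ax/v)_S,\qquad\hat z=(Ax_T/t)_S.$$
Hölder's inequality gives $\|z\|_2^2\le u\gamma^2$. It also bounds the squared Euclidean norm of each column of $A$, restricted to $S$, by $u^{1-2/p}$. Lemma 6(b) then gives $\mathbb E\|\hat z-z\|_2^2\le K^{-6}u\gamma^2$; if $t=v$, the difference is zero. By Markov's inequality we may assume $\|\hat z-z\|_2\le K^{-2}\sqrt u\,\gamma$. Consequently
$$\langle y,\hat z\rangle/u\ge(\kappa-1/K)\gamma,\qquad\|\hat z\|_2^2\le4u\gamma^2.$$
This suffices if $m=u$.

Otherwise, $\langle y_R,\hat z\rangle/m$ has mean $\langle y,\hat z\rangle/u$ and variance at most $4K^2\gamma^2/m\le4K^{-14}\gamma^2$. With probability $1-O(1/K)$, it is within $\gamma/K$ of its mean, and also $\|\hat z_R\|_2^2\le Km\gamma^2$. Deleting any $g$ coordinates then changes it by at most
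$$K\sqrt g\,\sqrt{Km}\,\gamma/m=\gamma/K^2.$$
Since $1/K=o(\kappa)$, the claim follows.

**Claim C.** $\Gamma(M)$ can be estimated to within $\gamma/K$ from
$$k=\Big\lceil K^{24}\tau\Big(1+\frac F{uv\gamma^2}\Big)\Big\rceil$$
linear measurements.

Regard $M$ as a vector. Store $GM$, with $G$ as in (F3), and let the decoder form $\hat M=G^TGM$. By Markov's inequality we may assume $\|M\|_F^2\le KFmt/(uv)$.

Apply (F3) to $1/4$-nets of the unit spheres on all row supports of size at most $m$ and all column supports of size at most $t$. There are at most $e^{C(m+t)\Lambda}$ pairs of net points. So with probability $1-1/n$, every submatrix of $\hat M-M$ with at most $m$ rows and $t$ columns has spectral norm at most $C\|M\|_F\sqrt{(m+t)\Lambda/k}$. Hence
$$|\Gamma(\hat M)-\Gamma(M)|\le\max_{y\in Y(m),\,x\in X(t)}\frac{y^T(\hat M-M)x}{mt}\le CK^2\sqrt{\frac{KF(m+t)\Lambda}{uvk}}\le\frac\gamma K.$$

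**Conclusion.** There are at most $J^2\le\sqrt K$ pairs of scales. With probability $1-o(1)$, the maximum of $\Gamma(\hat M)/\gamma$ over all pairs lies in $[\kappa/4,74]$. Rescaling gives the stated distortion.

To count measurements, let $\tau_0=\min\{u^{2/p},v^{2/s}\}$, so that $1\le\tau_0\le Kd$. Since $p,s\ge2$,
$$\frac\tau{uv\gamma^2}\le2\tau_0u^{2/p-1}v^{2/s-1}\le2\tau_0^{3-(p+s)/2}\le2Kd^{(3-(p+s)/2)_+}.$$
Also $\tau\le2Kd\le2KF$. Each pair therefore costs $O(K^{25}k_*)$, and the total is at most $K^{26}k_*$. ∎

## 4. The q→1 norm

**Proposition 9.** Fix $1<q<2$ and $0<\delta<1$, and put $\theta=\max\{1,4/s\}$. The $q\to1$ norm of $n\times n$ matrices has a sketch of dimension $O(n^{\theta+\delta})$ and distortion $2^{O(1/\delta)}$.

Here large entries make direct sampling too noisy, and simply deleting them may change the norm. Instead, the decoder subtracts a matrix of small norm that approximately agrees with the large entries. It then passes to a smaller sample and repeats.

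Choose a power of four $K\in[n^{\delta/100},4n^{\delta/100}]$ and use the standard scales, so that $J=O(1/\delta)$. In this section constants may depend on $\delta$, and *whp* means with probability $1-O(1/K)$. Put
$$\psi=\frac1{64J^2},\qquad c_\ell=20^\ell,\qquad\varepsilon=\frac\psi{4c_J},\qquad\eta=K^{-3}.$$
We construct a test that whp distinguishes the *small case* $\|A\|\le\varepsilon$ from the *large case* $1/2\le\|A\|\le1$.

Such a test suffices. One Gaussian measurement estimates $\|A\|_F$ within a factor $n$ whp, and detects $A=0$. It thus yields a power of two $\lambda_0\in[\|A\|,n^7\|A\|]$. By linearity, we can run the test on $A/\lambda$ for $\lambda=\lambda_0,\lambda_0/2,\dots$ using a single sketch. Output the first $\lambda$ for which the answer is "large". A union bound over the $O(\Lambda)$ powers of two in $[\|A\|,n^7\|A\|]$ shows that the output lies in $[\|A\|,\|A\|/\varepsilon]$ with probability $1-o(1)$.

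### 4.1 Hashing and regularizing the rows

We run a subtest for each standard column scale $v$ and each $u\in\{Kr_1,\dots,Kr_J\}$, and answer "large" if any subtest does. Put $\gamma=v^{-1/s}$. Let $H$ add each row of $A$ to one of $u$ buckets, chosen independently and uniformly. Set $B=uHA$. Then
$$\|Bx\|_1/u\le\|A\|\,\|x\|_q\qquad\text{for all }x.\tag{3}$$

In the large case, there are a pair $(u,v)$ and a fixed $x\in X(v/2)$ such that whp
$$\frac1u\sum_i\min\{|(Bx)_i|/v,\ K^2\gamma\}\ge\psi\gamma.\tag{4}$$

To prove this, use Lemma 5 to choose $v$ and $x$ such that $z=Ax/v$ satisfies $\gamma/(8J)\le\|z\|_1\le\gamma$. Some band of ranks $[r_{j-1},r_j)$ of $z$ has $\ell_1$ mass at least $\gamma/(8J^2)$. Within that band, the coordinates with $|z_i|\ge\gamma/(16J^2r_j)$ have mass at least $\gamma/(16J^2)$.

Take $u=Kr_j$. Call such a coordinate *isolated* if the other coordinates in its bucket have total mass at most $|z_i|/2$. By Markov's inequality, it fails to be isolated with probability at most $32J^2/K$. So whp the isolated coordinates have mass at least $\gamma/(32J^2)$. They lie in distinct buckets, and each satisfies $u|z_i|\le u\gamma/r_{j-1}\le K^2\gamma$. Each therefore contributes at least $|z_i|/2$ to the left side of (4), which proves (4).

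**Lemma 10.** Suppose $B$ has $u$ rows and $\|Bx\|_1/u\le\|x\|_q$ for all $x$. For every $\lambda\ge1$ there is a set $E$ of at most $u/\lambda$ rows such that each column satisfies
$$\frac1u\sum_{i\notin E}|B_{ij}|^q\le\lambda^q(1+\ln u).$$

*Proof.* Choose a maximal family of disjoint nonempty row sets $S_l$, each with a column $j_l$ such that $|B_{ij_l}|\ge\lambda(u/|S_l|)^{1/q}$ for all $i\in S_l$. Let $E$ be their union.

Let $x$ have independent random signs and $|x_j|^q=\sum_{l:j_l=j}|S_l|/u$. Then $\|x\|_q\le1$. For $i\in S_l$, Jensen's inequality gives $\mathbb E|(Bx)_i|\ge|B_{ij_l}x_{j_l}|\ge\lambda$. Thus $\lambda|E|/u\le1$.

By maximality, the $m$-th largest absolute entry of any column outside $E$ is less than $\lambda(u/m)^{1/q}$. Sum the $q$-th powers. ∎

In both the small and the large case, (3) and Lemma 10 give a set $E_0$ with
$$|E_0|\le K^{-4}u,\qquad\max_j\frac1u\sum_{i\notin E_0}|B_{ij}|^q\le K^{5q}.\tag{5}$$
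The decoder does not need to know $E_0$.

### 4.2 The measurements

For $0\le\ell\le J$, put $b_\ell=K^{J-\ell}$, and let $w_\ell$ be the least power of two with
$$w_\ell\ge K^{20}\max\{b_\ell,\ b_\ell^{1-2/s}v^{2/s}\}.$$
Set
$$m_\ell=\min\{u,w_\ell\},\qquad t_\ell=\min\{v,w_\ell\},\qquad\nu_\ell=nt_\ell/v.$$
These sequences are nonincreasing, with $m_0=u$ and $t_0=v$.

Start from $R_0=[u]$ and $T_0=[n]$. Sample $R_{\ell+1}\subseteq R_\ell$ at rate $m_{\ell+1}/m_\ell$, and $T_{\ell+1}\subseteq T_\ell$ at rate $t_{\ell+1}/t_\ell$.

* At stage $\ell<J$, store a fresh CountSketch of each row of $B_{R_\ell,T_\ell}$, with parameter $h_\ell=\lceil K^{14}\nu_\ell/b_{\ell+1}\rceil$. Put $\beta_\ell=b_{\ell+1}^{1/q}$.
* At stage $J$, store $B_{R_J,T_J}$ exactly. Put $\beta_J=0$.

Let $I_\ell\subseteq R_\ell$ be the set of rows not recovered to entrywise accuracy $\beta_\ell$. By (5),
$$\mathbb E\sum_{i\in R_\ell\setminus E_0}\|B_{i,T_\ell}\|_q^q\le K^{10}m_\ell\nu_\ell.$$
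By (F4), a row with $\|B_{i,T_\ell}\|_q^q\le K^{14}\nu_\ell$ is recovered except with probability $n^{-4}$. Hence $\mathbb E|I_\ell|\le3K^{-4}m_\ell$. Markov's and Chernoff's inequalities give, whp,
$$|I_\ell|\le\eta m_\ell,\qquad|R_\ell|\le2m_\ell\qquad(0\le\ell\le J).\tag{6}$$
For the vector in (4), Lemma 6(a) also gives $x_{T_\ell}\in X(t_\ell)$ for all $\ell$ whp.

Stage $\ell$ uses $O(\Lambda(u+K^{15}m_\ell\nu_\ell/b_\ell))$ measurements in expectation, and $u\le K^2n$. If $b_\ell\ge v$, then $m_\ell\nu_\ell/b_\ell\le2K^{20}n$. Otherwise
$$\frac{m_\ell\nu_\ell}{b_\ell}\le\frac{nw_\ell^2}{vb_\ell}\le4K^{40}n\,(v/b_\ell)^{4/s-1}\le4K^{41}n^\theta.$$
So whp all subtests together use at most $K^{60}n^\theta=O(n^{\theta+\delta})$ measurements. We declare failure if the random choices exceed this bound.

### 4.3 One sampling step

For a matrix $Z$ indexed by $R_\ell\times T_\ell$, define
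$$\Gamma_\ell(Z)=\max_{\xi\in X(t_\ell)}\frac{\|Z\xi\|_1}{m_\ell t_\ell},\qquad Q_\ell(Z)=\max_j\Big(\frac1{m_\ell}\sum_i|Z_{ij}|^q\Big)^{1/q},$$
$$\Psi_\ell(Z)=\frac1{m_\ell}\sum_i\min\{|(Zx_{T_\ell})_i|/t_\ell,\ K^2\gamma\}.$$
Here $x$ is the vector in (4); in the small case take $x=0$. All three functions are even and subadditive, and none increases when rows are set to zero. If $x_{T_\ell}\in X(t_\ell)$, then $\Psi_\ell\le\Gamma_\ell$.

**Lemma 11.** Let $\ell<J$. Fix $R_\ell,T_\ell$ with $|R_\ell|\le2m_\ell$ and $x_{T_\ell}\in X(t_\ell)$. Fix $Z$ with entries bounded by $2\beta_\ell$ and with $Q_\ell(Z)\le\lambda K^5$, where $1\le\lambda=O(1)$. Whp its restriction $Z'$ to $R_{\ell+1}\times T_{\ell+1}$ satisfies
$$Q_{\ell+1}(Z')\le2\lambda K^5,\qquad\Gamma_{\ell+1}(Z')\le8\Gamma_\ell(Z)+\gamma/K,\qquad\Psi_{\ell+1}(Z')\ge\Psi_\ell(Z)-\gamma/K.$$

*Proof.* Write $w=w_{\ell+1}$, $\beta=\beta_\ell$ and $V=K^{11}\beta^{2-q}$. Each column satisfies
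$$\sum_iZ_{ij}^2\le(2\beta)^{2-q}m_\ell(\lambda K^5)^q\le m_\ell V.$$
Since $2/q-1=1-2/s$, the two lower bounds defining $w$ and their geometric mean give
$$\beta^q/w\le K^{-20},\qquad V/w\le K^{-9}\gamma^2,\qquad\beta/w\le K^{-20}\gamma.\tag{7}$$
We sample the columns first and then the rows, changing the corresponding normalization each time. A step at rate 1 changes nothing.

*Columns.* If the rate is less than 1, then $t_{\ell+1}=w$. Apply Lemma 8 with $r=2$ to all $y\in\{\pm1/m_\ell\}^{R_\ell}$. Whp the new value of $\Gamma$ is at most
$$8\Gamma_\ell(Z)+CK\sqrt{\Lambda V/w}=8\Gamma_\ell(Z)+O(K^{-3}\gamma).$$
By Lemma 6(b) and Cauchy–Schwarz, the expected absolute change in $\Psi$ is at most $K\sqrt{2V/w}=O(K^{-3}\gamma)$. The value of $Q$ does not increase.

*Rows.* If the rate is less than 1, then $m_{\ell+1}=w$. Let $\chi_i$ be the sampling indicators and let $\sigma_i$ be independent signs. By symmetrization and contraction [LT], and because $\|\xi\|_1\le t_{\ell+1}$ on $X(t_{\ell+1})$, the expected absolute change in $\Gamma$ is at most
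$$\frac4w\,\mathbb E\max_j\Big|\sum_i\sigma_i\chi_iZ_{ij}\Big|\le C\Big(\sqrt{\frac{V\Lambda}w}+\frac{\beta\Lambda}w\Big)=O(K^{-4}\gamma).$$
Here we used Bernstein's inequality, with variance at most $wV$, and then (7).

The change in $\Psi$ has mean zero and variance at most $2K^4\gamma^2/w\le2K^{-16}\gamma^2$. For each column, $\sum_i\chi_i|Z_{ij}|^q$ has mean at most $w(\lambda K^5)^q$ and summands at most $4\beta^q\le4K^{-20}w$. Chernoff's inequality and a union bound over the columns give the bound on $Q$.

Markov's inequality, applied to the changes above, gives the other two bounds. ∎

### 4.4 The decoder

At stage $\ell$, having chosen $W_0,\dots,W_{\ell-1}$, let
$$B_\ell=B-W_0-\dots-W_{\ell-1},$$
with every term restricted to $R_\ell\times T_\ell$. The decoder knows the $W_j$. It therefore has an estimate $\hat B_\ell$ of $B_\ell$ with entrywise error at most $\beta_\ell$ outside the rows $I_\ell$.

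It searches for a matrix $W_\ell$ such that

* $\Gamma_\ell(W_\ell)\le c_\ell\varepsilon\gamma$ and $Q_\ell(W_\ell)\le c_\ell K^5$;
* the entries of $W_\ell-\hat B_\ell$ are bounded by $\beta_\ell$ outside some set $I'_\ell$ of at most $2c_\ell\eta m_\ell$ rows.

If no such matrix exists, it answers "large". If it succeeds at every stage $0,\dots,J$, it answers "small".

We analyze every subtest in the small case, and the subtest satisfying (4) in the large case. Whp the following holds at each stage that is reached.

> **Invariant.** There is a set $E_\ell\subseteq R_\ell$, determined by the history through stage $\ell$, with $|E_\ell|\le c_\ell\eta m_\ell$ and the following properties. Let $U_\ell$ be $B_\ell$ with the rows in $E_\ell$ set to zero. Then $Q_\ell(U_\ell)\le c_\ell K^5$. In the small case, $\Gamma_\ell(U_\ell)\le c_\ell\varepsilon\gamma$. In the large case, $\Psi_\ell(U_\ell)\ge(\psi-c_\ell\varepsilon)\gamma$.

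For $\ell=0$ this follows from (3)–(5), since removing $E_0$ lowers $\Psi_0$ by at most $\gamma/K^2$.

Suppose the invariant holds at stage $\ell$ and $W_\ell$ is found. Put $E'=E_\ell\cup I_\ell\cup I'_\ell$. By (6), $|E'|\le4c_\ell\eta m_\ell$. Let $Z$ be $B_\ell-W_\ell$ with the rows in $E'$ set to zero. Its entries are bounded by $2\beta_\ell$, and $Q_\ell(Z)\le2c_\ell K^5$. In the small case, $\Gamma_\ell(Z)\le2c_\ell\varepsilon\gamma$. In the large case,
$$\Psi_\ell(Z)\ge\Psi_\ell(U_\ell)-\Gamma_\ell(W_\ell)-4c_\ell\eta K^2\gamma\ge(\psi-2c_\ell\varepsilon-4c_\ell/K)\gamma.\tag{8}$$

If $\ell<J$, the next sampling step uses fresh randomness, so Lemma 11 applies to $Z$. Set $E_{\ell+1}=E'\cap R_{\ell+1}$, so that $U_{\ell+1}=Z'$. By Chernoff's inequality, $|E_{\ell+1}|\le8c_\ell\eta m_{\ell+1}$ whp. Since $c_{\ell+1}=20c_\ell$ and $1/K=o(\varepsilon)$, the invariant follows at stage $\ell+1$.

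In the small case, $U_\ell$ is itself an admissible choice of $W_\ell$, with $I'_\ell=E_\ell\cup I_\ell$. So every stage succeeds.

In the large case, success at stage $J$ would give $Z=0$, because $\beta_J=0$. But (8) gives $\Psi_J(Z)\ge(\psi/2-o(1))\gamma>0$. So the decoder answers "large". This proves Proposition 9. ∎

## 5. The lower bound in Theorem 2

We use the usual testing reduction. Suppose random matrices $A_0,A_1$ satisfy $\|A_0\|\le C_0$ and $\|A_1\|>DC_0$, each with probability at least $0.99$. A sketch of distortion $D$ distinguishes them. By averaging, some fixed $L$ satisfies
$$d_{TV}(L(A_0),L(A_1))\ge1/2.\tag{9}$$
We may assume that $L$ has at most $k$ rows and that they are orthonormal.

**Lemma 12.** Let $g,h$ be independent standard Gaussian vectors, put $\xi=gh^T$, and let $M$ be a linear map on matrices. For an independent standard Gaussian vector $\zeta$,
$$d_{TV}(\zeta,\ \zeta+M\xi)\le2\|M^TM\|_F.$$

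*Proof.* Put $P=M^TM$ and $\epsilon=\|P\|_F$. We may assume $\epsilon\le1/2$. Since $\xi$ is isotropic, $\mathbb E\|P\xi\|_F^2=\epsilon^2$. Hence the event $\mathcal E=\{\|P\xi\|_F^2\le1/2\}$ has probability at least $1-2\epsilon^2\ge1/2$.

For a matrix $W$ with $\|W\|_F^2\le1/2$, Gaussian integration in its singular bases gives
$$\mathbb E\cosh(g^TWh)=\prod_i(1-\sigma_i(W)^2)^{-1/2}\le(1-\|W\|_F^2)^{-1/2}\le1+\|W\|_F^2.$$
Let $\tilde\xi,\tilde\xi'$ be independent copies of $\xi$ conditioned on $\mathcal E$. Their law is symmetric. The $\chi^2$ divergence of $\zeta+M\tilde\xi$ from $\zeta$ is therefore
$$\mathbb Ee^{\langle P\tilde\xi,\tilde\xi'\rangle}-1=\mathbb E\big[\cosh\langle P\tilde\xi,\tilde\xi'\rangle-1\big]\le4\,\mathbb E\big[\mathbf 1_{\mathcal E}(\xi)(\cosh\langle P\xi,\xi'\rangle-1)\big]\le4\epsilon^2,$$
where $\xi'$ is an independent unconditioned copy. Using $d_{TV}\le\frac12\sqrt{\chi^2}$ and removing the conditioning gives the bound $\epsilon+2\epsilon^2\le2\epsilon$. ∎

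Put $\sigma=1/\max\{n_1^{1/p},n_2^{1/s}\}$, so that $\sigma^2n_1n_2=F$. Let $G$ be an $n_1\times n_2$ standard Gaussian matrix. By (F2), $\mathbb E\|\sigma G\|\le C$. Let $\lambda$ be a sufficiently large constant multiple of $D$.

**Case $p+s\ge6$.** As in [KMW], take $A_0=\sigma G$ and $A_1=A_0+\lambda e_ie_j^T$, with $(i,j)$ uniform. Then (9) gives
$$\frac12\le\frac\lambda\sigma\,\mathbb E\|L(e_ie_j^T)\|_2\le\lambda\sqrt{k/F}.$$
Thus $k\ge cF/D^2$, and $F=k_*$ in this case.

**Case $p+s<6$.** We hide a spiked Gaussian block inside weaker Gaussian noise. Put $u=\lceil d^{p/2}\rceil\le n_1$ and $v=\lceil d^{s/2}\rceil\le n_2$. Choose independent uniform sets $S$ of $u$ rows and $T$ of $v$ columns. Let $G',g,h$ be independent standard Gaussians supported on $S\times T$, $S$ and $T$, respectively. Set
$$A_0=\sigma G+d^{-1/2}G',\qquad A_1=A_0+\lambda d^{-1}gh^T.$$
By (F2), $\mathbb E\|A_0\|\le C$. With probability at least $0.999$, the added term has norm
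$$\lambda d^{-1}\|g\|_p\|h\|_s\ge c\lambda d^{-1}u^{1/p}v^{1/s}\ge c\lambda.$$
So (9) applies.

Condition on $S,T$, and let $L_0$ be the restriction of $L$ to the entries in $S\times T$. Then $L(A_0)$ is centered Gaussian with covariance
$$\Sigma=\sigma^2I+d^{-1}L_0L_0^T.$$
Let $Q=L_0^T\Sigma^{-1}L_0$. The second summand of $\Sigma$ gives $0\preceq Q\preceq dI$. The first gives $\operatorname{tr}Q\le\sigma^{-2}\|L_0\|_F^2$. Therefore
$$\mathbb E_{S,T}\|Q\|_F^2\le\frac d{\sigma^2}\cdot\frac{kuv}{n_1n_2}=\frac{dkuv}F.$$
Apply Lemma 12 with $M=\lambda d^{-1}\Sigma^{-1/2}L_0$ and average over $S,T$. By (9),
$$\frac12\le2\lambda^2d^{-2}\sqrt{dkuv/F}.$$
Since $uv\le4d^{(p+s)/2}$, we obtain $k\ge cFd^{3-(p+s)/2}/D^4$. ∎

## 6. Proofs of Theorem 1 and Corollary 4

**Theorem 1, lower bound.** If $p,s\ge2$ and $n_1=n_2=n$, then $d=n^{2/b}$ and $F=n^{2-2/a}$. Thus $k_*=n^\theta$, and Theorem 2 applies.

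If $p<2$, compose on the left with an embedding $\ell_2^{\lfloor cn\rfloor}\to\ell_p^n$ from (F1), and pad with zeros as needed. A sketch for the pair $(p,s)$ then gives one for $(2,s)$ on matrices of order $\lfloor cn\rfloor$, with at most twice the distortion. If $s<2$, do the same after transposing. Neither operation changes $a$ or $b$.

**Theorem 1, upper bound.** Assume $\delta<1$. If $p,s\ge2$, use Theorem 2 with $K=\Theta(n^{\delta/26})$. If $p,s\le2$, then $\theta=2$ and we store the matrix. Otherwise, after transposing if necessary, $p<2<s$. Compose on the left with an embedding $\ell_p^n\to\ell_1^{O(n)}$ from (F1), pad to a square matrix, and apply Proposition 9. ∎

**Corollary 4.** For the lower bound, apply Theorem 2 with $s=2$ to $n\times r$ matrices padded with zeros.

For the upper bound, let $G$ be as in (F3), with $Cr$ rows. By a net argument, with probability at least $0.99$ it preserves all Euclidean norms in the row space of $A$ within a factor 2. Then
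$$\|AG^T\|_{2\to p}=\max_{\|y\|_{p^*}\le1}\|GA^Ty\|_2$$
is within a factor 2 of $\|A\|_{2\to p}$. Apply the sketch of Section 3, which succeeds with probability $1-o(1)$, to the $n\times Cr$ matrix $AG^T$. ∎

## 7. Proof of Theorem 3

### 7.1 Lower bound

We hide $J$ subspaces of rapidly growing dimension. The norm is $O(1)$ when they are independent and $\Omega(J^{1/p})$ when they are nested. A sketch of dimension $\rho n$ cannot tell these cases apart.

For a large constant $C_1$, define
$$d_1=1,\qquad d_{\ell+1}=\lceil C_1^2\,4^\ell\rho^2d_\ell^{\,p}\rceil.$$
By (F1), $\ell_2^{d_\ell}$ embeds with distortion 2 into $\ell_p^{m_\ell}$, where $d_\ell\le m_\ell\le Cd_\ell^{p/2}$. Let $J$ be maximal with $\sum_{\ell\le J}m_\ell\le n$. Since $\ln d_\ell=O((p+1)^\ell\ln\rho)$,
$$J\ge c\ln(\ln n/\ln\rho)-C.\tag{10}$$
Place these embeddings on disjoint sets of rows. This gives $n\times d_\ell$ matrices $P_\ell$ with
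$$\|x\|_2\le\|P_\ell x\|_p\le2\|x\|_2,\qquad\|P_\ell\|_F^2\le4d_\ell m_\ell^{1-2/p}\le Cd_\ell^{p/2}.$$

Let $G$ be an $n\times n$ standard Gaussian matrix and $\Pi$ a uniform signed permutation matrix. Let $W_\ell$ be a $d_{\ell+1}\times d_\ell$ matrix with independent $N(0,1/d_{\ell+1})$ entries. All of these are independent. For $1\le j\le J$, let $\mathcal H_j$ be the law of
$$A=n^{-1/2}\Big(G+\Pi\sum_{\ell=1}^JP_\ell U_\ell^T\Big),\qquad U_\ell\in\mathbb R^{n\times d_\ell},$$
where $U_j,\dots,U_J$ are independent standard Gaussian matrices, and $U_\ell=U_{\ell+1}W_\ell$ for $\ell<j$.

**The norm under $\mathcal H_1$.** With probability $1-o(1)$, both $G$ and $[U_1\cdots U_J]$ have spectral norm at most $3\sqrt n$. Disjointness of the row supports gives
$$\Big\|\sum_\ell P_\ell U_\ell^Tx\Big\|_p\le2\Big(\sum_\ell\|U_\ell^Tx\|_2^2\Big)^{1/2}.$$
Hence $\|A\|_{2\to p}\le9$.

**The norm under $\mathcal H_J$.** Put $\omega_1=1$ and $\omega_{\ell+1}=W_\ell\omega_\ell$. Then $U_1=U_\ell\omega_\ell$ for every $\ell$. The sequence $\|\omega_\ell\|_2^2$ is a martingale with mean 1 and final second moment $\prod_{\ell=2}^J(1+2/d_\ell)=1+O(C_1^{-2})$. By the maximal inequality, all its terms lie in $[1/2,2]$ with probability at least $0.999$.

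On that event, $\|U_1\|_2=\|U_J\omega_J\|_2\ge\sqrt n/2$ with probability $1-o(1)$. For $x=U_1/\|U_1\|_2$ and every $\ell$,
$$\|U_\ell^Tx\|_2\ge\frac{\langle U_\ell\omega_\ell,x\rangle}{\|\omega_\ell\|_2}\ge\frac{\sqrt n}3.$$
Thus $\|A\|_{2\to p}\ge J^{1/p}/3-3$ with probability at least $0.99$.

**Indistinguishability.** Fix $L$ with at most $\rho n$ orthonormal rows. To compare $\mathcal H_j$ and $\mathcal H_{j+1}$, condition on $\Pi$, on $W_1,\dots,W_{j-1}$ and on $U_{j+1},\dots,U_J$. These have the same joint law in both cases.

The levels $\ell\le j$ contribute $SU_j^T$ to $\sqrt n\,A$, where
$$S=\Pi\sum_{\ell\le j}P_\ell(W_{j-1}\cdots W_\ell)^T,\qquad\mathbb E\|S\|_F^2=\sum_{\ell\le j}\|P_\ell\|_F^2\le Cd_j^{p/2}.$$
An empty product is the identity. The columns of $U_j$ are conditionally independent centered Gaussians. Their covariance is $I$ under $\mathcal H_j$ and $I+\Delta$ under $\mathcal H_{j+1}$, where $\Delta=U_{j+1}U_{j+1}^T/d_{j+1}-I$.

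For the $i$-th column $S_i$ of $S$, define the linear map $L_iz=L(S_iz^T)$. The two conditional laws of $\sqrt n\,L(A)$ are Gaussian with the same mean. Their covariances are
$$\Sigma_0=I+\sum_iL_iL_i^T,\qquad\Sigma_1=\Sigma_0+\Xi,\qquad\text{where }\Xi=\sum_iL_i\Delta L_i^T.$$
Both covariances dominate $I$. The symmetrized Kullback–Leibler divergence is therefore
$$\tfrac12\operatorname{tr}(\Sigma_0^{-1}\Xi\,\Sigma_1^{-1}\Xi)\le\tfrac12\|\Xi\|_F^2.$$
By Pinsker's inequality, the conditional total variation distance is at most $\|\Xi\|_F$.

The matrix $\Delta$ is independent of $S$. Given $S$, the matrix $L_i\Delta L_i^T$ is an average of $d_{j+1}$ independent centered copies of $(L_ig)(L_ig)^T$, with $g$ standard Gaussian. Hence
$$\mathbb E_\Delta\|L_i\Delta L_i^T\|_F^2\le\frac{\mathbb E\|L_ig\|_2^4}{d_{j+1}}\le\frac{3\|L_i\|_F^4}{d_{j+1}}.$$
The random signed permutation gives $\mathbb E_\Pi S_iS_i^T=\|S_i\|_2^2I/n$. It follows that $\mathbb E_\Pi\|L_i\|_F^2\le\rho\|S_i\|_2^2$. Combining these bounds,
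$$d_{TV}(L(\mathcal H_j),L(\mathcal H_{j+1}))\le\frac{C\rho\,d_j^{p/2}}{\sqrt{d_{j+1}}}\le\frac{C}{C_1}2^{-j}.$$

For large $C_1$, the sum over $j$ is less than $1/2$. By (9), the distortion satisfies $9D\ge J^{1/p}/3-3$. Together with $D\ge1$ and (10), this proves the lower bound. ∎

### 7.2 Upper bound

After transposition, we must sketch the $q\to2$ norm, where $s=q^*>4$ is the exponent called $p$ in Theorem 3. Normalize $\|A\|_{q\to2}=1$.

Put $\epsilon=(1-4/s)/16$ and $r_\ell=2^{e_\ell}$, where
$$e_0=0,\qquad e_1=\lfloor(\log_2\rho)/32\rfloor,\qquad e_{\ell+1}=\lfloor(1+\epsilon)e_\ell\rfloor\quad(\ell\ge1).$$
Stop at the first $J$ with $r_J>n$. Since $\rho\ge\Lambda^{40}$, for large $n$ we have $e_{\ell+1}\ge(1+\epsilon/2)e_\ell$ for all $\ell\ge1$. Thus
$$J=O\big(1+\ln(\ln n/\ln\rho)\big)=O(\ln\Lambda).$$

For each $1\le\ell\le J$, use the parameters
$$K=\Lambda r_\ell/r_{\ell-1},\qquad v=2r_\ell,\qquad\gamma=v^{-1/s}.$$
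Let $t$ be the smaller of $v$ and the least power of two that is at least $K^8v^{2/s}$. Sample columns $T$ at rate $t/v$, and let $A_T$ be the corresponding submatrix. Store $GA_T$, where $G$ is as in (F3) with $\lceil Ct\Lambda\rceil$ rows.

By (F3) and a net argument, with probability $1-1/n$ the map $G$ preserves $\|Ax\|_2$ within a factor 2 for all $t$-sparse $x$. So the decoder can estimate, within a factor 2,
$$Z_\ell=\max_{x\in X(t)}\frac{\|A_Tx\|_2}{t\gamma}.$$

If $t=v$, then $Z_\ell\le1$. Otherwise Lemma 8 with $r=2$ gives $Z_\ell\le8+CK^{-3}\sqrt\Lambda\le9$ with probability $1-1/n$.

By Lemma 5, at some scale there is $x\in X(v/2)$ with $\|Ax\|_2/v\ge\gamma/(4J^{1/s})$. By Lemma 6, with probability $1-o(1)$ we have $x_T\in X(t)$ and $\|Ax_T/t-Ax/v\|_2\le\gamma/K$. Hence, with probability $1-o(1)$,
$$\frac1{8J^{1/s}}\le\max_\ell Z_\ell\le9.$$
The distortion is $O(J^{1/s})$, as required.

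The expected number of measurements at one scale is
$$O(\Lambda nt^2/v)=O\big(n\Lambda^{17}(r_\ell/r_{\ell-1})^{16}v^{4/s-1}\big).$$
For $\ell=1$ this is $O(n\Lambda^{17}\sqrt\rho)$. For $\ell\ge2$ it is $O(n\Lambda^{17})$, because $(r_\ell/r_{\ell-1})^{16}\le r_{\ell-1}^{1-4/s}$. The expected total is therefore $o(\rho n)$. Declaring failure when the total exceeds $\rho n$ adds only $o(1)$ to the failure probability. ∎
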